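\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Osculating polynomial curves in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomial curves approximate a smooth curve with order $N$ if, after a change of parameter, the error on arcs of length $\delta$ is $O(\delta^N)$. Rababah, and H\"ollig and Koch, conjectured that real polynomial curves of degree $n$ approximate a general curve in $\RR^d$ with order $n+1+\lfloor (n-1)/(d-1)\rfloor$. The order known for all $n$ and $d$ was $n+1+\lfloor (n+1)/(2d-1)\rfloor$. We prove that the conjectured order is correct up to an error of at most $2$, in every degree and every dimension. The approximants exist for every curve whose first $d$ derivatives are linearly independent, and they interpolate it at arbitrarily prescribed nearby points. We reduce the error to $1$ for infinitely many degrees in each dimension, and to $0$ for $\binom d2$ degrees $n\ge d$.
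\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge2$, and let $\gamma$ be a $C^\infty$ curve in $\RR^d$. We call $\gamma$ \emph{non-degenerate} if $\gamma',\gamma'',\dots,\gamma^{(d)}$ are linearly independent at every point. The Taylor polynomial of degree $n$ approximates $\gamma$ with order $n+1$. One can do better by changing the parameter first. Indeed, suppose that $X(t)=x_1t+x_2t^2+\cdots$, with $x_1\ne0$, is such that the Taylor series of $\gamma(X(t))$ contains none of the powers
$$t^{n+1},\ t^{n+2},\ \dots,\ t^{N-1}.$$
Then the Taylor polynomial of degree $n$ of $\gamma\circ X$ approximates the same curve with order $N$. The requirement consists of $d(N-n-1)$ equations in $x_1,\dots,x_{N-1}$, and one of these unknowns can be removed by rescaling $t$. The equations do not outnumber the unknowns as long as $N$ is at most
\begin{equation}\label{Nstar}
N^*=n+1+\left\lfloor\frac{n-1}{d-1}\right\rfloor .
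\end{equation}
Rababah \cite{R1,R2} and H\"ollig and Koch \cite{HK} conjectured that a general curve can be approximated with order $N^*$. The equations are non-linear and the solution has to be real, so that counting unknowns does not give existence. To our knowledge, the best published bound valid for all $n$ and $d$ is Rababah's order
$$n+1+\left\lfloor\frac{n+1}{2d-1}\right\rfloor,$$
see \cite{R2}. It realizes about half of the conjectured gain when $d$ is large, and its distance from $N^*$ grows linearly with $n$.

We prove that every non-degenerate curve can be approximated with order $N^*-2$, whatever $n$ and $d$ are, see Theorem~\ref{main}. A general curve cannot be approximated with an order larger than $N^*$, see Proposition~\ref{upper}. The optimal order is thus determined up to an absolute error of $2$. For instance, for $d=5$ and $n=103$ one has $N^*=129$, Rababah's order is $115$, and ours is $127$. In many cases we reach $N^*-1$, and for $\binom d2$ degrees $n\ge d$ we reach $N^*$. We do not obtain $N^*$ in general, and the theorem does not say whether the last one or two orders can be gained in the other cases.

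By a scaling argument it is enough to find one non-singular real solution of the equations for the moment curve $(s,s^2,\dots,s^d)$. We look for it in the form $X=t^af(t^m)$. The equations then become conditions on two consecutive coefficients of the powers of $f$, and the Jacobian matrix splits into blocks with at most $d$ rows. Neither the conditions nor the possible blocks depend on $m$. In the main case, which occurs for $d\ge4$, we solve the conditions by a fixed point argument for zeros of orthogonal polynomials. The blocks then have full rank because a certain measure is positive.

Most earlier work concerns the plane, where $N^*=2n$. Cubics were treated by de~Boor, H\"ollig and Sabin \cite{BHS}, degrees $n\le5$ by Jakli\v c, Kozak, Krajnc and \v Zagar \cite{JKKZ}, and squarefree degrees by Brysiewicz \cite{B}. A confirmation of the planar conjecture in all degrees, for convex data, is stated by Kozak \cite{K}, and we make no claim of novelty for $d=2$. In higher dimensions, H\"ollig and Koch \cite{HK} treated space cubics, and Kozak and \v Zagar \cite{KZ} the case $n=d$. The description of the problem by divided differences of $\gamma\circ X$, which we use in Lemma~\ref{transfer}, follows M\o rken and Scherer \cite{MS}.

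\section{Osculating polynomial curves in arbitrary dimension}
Fix $d\ge2$. All polynomials and power series have real coefficients, and $[t^k]F$ denotes the coefficient of $t^k$ in $F$. Let $N>n\ge1$. We say that \emph{the order $N$ is attained in degree $n$} if the following holds. For every non-degenerate curve $\gamma$ on an open interval $I$ and every $s_0\in I$ there are an open interval $I_0\subset I$ containing $s_0$ and a constant $C$ such that, for all $s_1,\dots,s_N\in I_0$, there exist a polynomial curve $P$ of degree at most $n$ and a smooth function $\psi\colon I_0\to\RR$ with $\psi'>0$, $P'\circ\psi\ne0$ everywhere, and
\begin{equation}\label{error}
|\gamma(s)-P(\psi(s))|\le C\,|s-s_1|\cdots|s-s_N|\qquad\text{for all }s\in I_0.
\end{equation}
The $s_i$ need not be distinct. Inequality \eqref{error} says both that $P\circ\psi$ interpolates $\gamma$ at the $s_i$, with multiplicities, and that the error is $O(\delta^N)$ on an interval of length $\delta$ containing them. If an order is attained, then so are all smaller ones.

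\begin{question}\label{question}
Which orders are attained in degree $n$?
\end{question}

We first remove the curve from the question. Set
$$W=\{n+1,n+2,\dots,N-1\}.$$
For $X=x_1t+\dots+x_{N-1}t^{N-1}$ define
$$\Phi(X)=\big([t^k]X^j\big)_{1\le j\le d,\ k\in W}.$$
The differential $D\Phi(X)$ is surjective if and only if the linear forms
\begin{equation}\label{rows}
\xi\longmapsto[t^k]\,X^{j-1}\xi\qquad(1\le j\le d,\ k\in W)
\end{equation}
in $\xi=\xi_1t+\xi_2t^2+\cdots$ are linearly independent. Only the classes of $X$ and $\xi$ modulo $t^N$ matter, so we allow them to have further terms. We call the pair $(n,N)$ \emph{admissible} if $\Phi$ has a real zero $X$ such that $x_1\ne0$ and $D\Phi(X)$ is surjective.

\begin{lemma}\label{transfer}
If $(n,N)$ is admissible, then the order $N$ is attained in degree $n$.
\end{lemma}

\begin{proof}
We may take $s_0=0$ and, after an affine change of coordinates, $\gamma_j(s)=s^j+O(s^{d+1})$ for $j=1,\dots,d$. The numbers
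$$[t^k]\,\eps^{-j}\gamma_j(\eps X(t))\qquad(1\le j\le d,\ k\in W)$$
are polynomials in $\eps$ and the $x_i$, and for $\eps=0$ they are the components of $\Phi(X)$. We apply the implicit function theorem, fix a small $\eps>0$, and multiply the solution by $\eps$. This gives a zero $X^*$ of the map
$$\Phi_\gamma(X)=\big([t^k]\gamma(X(t))\big)_{k\in W}$$
with $x_1^*\ne0$ at which $D\Phi_\gamma$ is surjective. Changing $t$ to $-t$ if necessary, we have $x_1^*>0$.

There is a compact interval $T$ around $0$ on which every $X$ near $X^*$ has positive derivative and takes values in $I$. The inverse $\psi_X$ of $X|_T$ is defined on a fixed interval $I_0$ around $0$ and depends smoothly on $X$. For $s_1,\dots,s_N\in I_0$ put $t_i=\psi_X(s_i)$, and consider the divided differences
\begin{equation}\label{divided}
(\gamma\circ X)[t_1,\dots,t_{k+1}],\qquad k\in W.
\end{equation}
They are smooth in $(X,s_1,\dots,s_N)$, and they reduce to $\Phi_\gamma(X)$ when all $s_i$ are $0$. After shrinking $I_0$, the implicit function theorem provides an $X$ near $X^*$, depending smoothly on the $s_i$, for which they all vanish.

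Let $P$ be the Hermite interpolation polynomial of $\gamma\circ X$ at $t_1,\dots,t_N$. By Newton's interpolation formula and the vanishing of \eqref{divided}, its degree is at most $n$. On $T$ the interpolation error is at most a constant times $\prod|t-t_i|$, uniformly in $X$. As $\psi_X'$ is uniformly bounded, we obtain \eqref{error} with $\psi=\psi_X$. Finally, $P'(0)=x_1^*\gamma'(0)\ne0$ when all $s_i$ are $0$. Hence $P'\circ\psi$ has no zero if $I_0$ is small enough.
\end{proof}

The simplest admissible pairs come from perturbing a monomial.

\begin{lemma}\label{monomial}
The following pairs are admissible:
\begin{itemize}
\item[(1)] $(n,\ n+1+\lfloor n/d\rfloor)$ for $n\ge d$;
\item[(2)] $((d-1)e+1,\ de)$ for $e\ge3$;
\item[(3)] $((d-1)e,\ de-1)$ for $e\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1) put $e=\lfloor n/d\rfloor$. In all three cases $|W|\le e$ and $n\ge(d-1)e$. For $X=t^e$ the forms \eqref{rows} are the coordinates $\xi_{k-(j-1)e}$, whose indices are positive and pairwise distinct. Thus $D\Phi$ is surjective near $t^e$, and it suffices to find zeros of $\Phi$ with $x_1\ne0$ arbitrarily close to $t^e$.

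In (1) and (2) we take $X=t^e+\eps t$. In (1) all of $X,\dots,X^d$ have degree at most $n$. In (2) the same is true of $X,\dots,X^{d-1}$ and of $X^d-t^{de}$. In (3) we take
$$X=\sum_{i=0}^{e-1}\binom{1/d}{i}\eps^it^{e-i}.$$
Here $x_1\ne0$ for $\eps\ne0$, and $X,\dots,X^{d-1}$ have degree at most $n$. Moreover $X=t^e(1+\eps/t)^{1/d}+O(1)$ as $t\to\infty$. Therefore $X^d-t^{de}-\eps t^{de-1}$ has degree at most $(d-1)e=n$.
\end{proof}

These pairs can still fall short of $N^*$ by an amount that grows with $d$. To remove this dependence we use series supported on an arithmetic progression.

\begin{lemma}\label{blocks}
Let $1\le a\le m$ be integers, $f\in\RR[y]$, and $X=t^af(t^m)$. For $1\le c\le m$ set
$$E_c=\{(j,l)\in\ZZ^2:\ 1\le j\le d,\ (j-1)a+c+lm\in W\}.$$
\begin{itemize}
\item[(1)] If $[y^l]f^j=0$ for all $(j,l)\in E_a$, then $\Phi(X)=0$.
\item[(2)] Suppose that for every $c$ there is an integer $L\ge d-1$ such that $l\le L$ on $E_c$ and the polynomials
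\begin{equation}\label{family}
y^{L-l}f^{j-1},\qquad(j,l)\in E_c,
\end{equation}
are linearly independent modulo $y^d$. Then $D\Phi(X)$ is surjective.
\item[(3)] If in {\em(2)} one can take $L=d$ for $c=1$, then the forms \eqref{rows} together with $\xi_1$ are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (1) follows from $X^j=t^{ja}f(t^m)^j$.

(2) For each pair $(j,k)$ there is a unique way of writing $k=(j-1)a+c+lm$ with $1\le c\le m$. On the series $\xi=t^c\eta(t^m)$ the corresponding form \eqref{rows} equals
$$[y^l]\,f^{j-1}\eta=[y^L]\,(y^{L-l}f^{j-1})\,\eta,$$
and it vanishes on the series belonging to the other values of $c$. Given a linear relation among the forms, we restrict it to the series $t^c\eta(t^m)$. Since $\eta$ is arbitrary, we obtain a relation among the polynomials \eqref{family} modulo $y^{L+1}$, hence modulo $y^d$. So all its coefficients are zero.

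(3) The form $\xi_1$ vanishes on $t^c\eta(t^m)$ for $c>1$, and for $c=1$ it equals $[y^d]\,y^d\eta$. It therefore contributes nothing modulo $y^d$. As in (2), the coefficients of the forms \eqref{rows} in a relation are zero, and then so is the coefficient of $\xi_1$.
\end{proof}

In the first application the polynomial $f$ is explicit.

\begin{proposition}\label{even}
Let $d\ge3$, $a\ge1$ and $m\ge(d-1)a$. Then the pair
$$(n,N)=((d-1)m+2a,\ dm+2a)$$
is admissible.
\end{proposition}

\begin{proof}
Put $\theta=2/(d-1)$. Let $g=1+y+\cdots$ be the power series defined by $y=(g-1)g^\theta$, and let $f$ be its Taylor polynomial of degree $d-1$. Lagrange inversion \cite[5.4.2]{S} gives
$$[y^{d-1}]f^j=[y^{d-1}]g^j=\frac j{d-1}\binom{j-3}{d-2}.$$
Hence
\begin{equation}\label{evenzero}
[y^{d-1}]f^j=0\quad(3\le j\le d),\qquad[y^d]f=0.
\end{equation}

We claim that for $1\le J\le d$ the $d$ polynomials
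\begin{equation}\label{evenfamily}
f^{j-1}\quad(1\le j\le J),\qquad yf^{j-1}\quad(J<j\le d)
\end{equation}
are linearly independent modulo $y^d$. We may replace $f$ by $g$ and use $x=g(y)$ as a variable. A relation then says that
$$Q(x)+(x-1)x^{J+\theta}P(x),\qquad\deg Q<J,\quad\deg P<d-J,$$
vanishes to order at least $d$ at $x=1$. In particular $Q(1)=0$. Dividing by $x-1$ we get a sum $\sum_{i=1}^{d-1}\lambda_ix^{e_i}$, with distinct real exponents, which vanishes to order at least $d-1$ at $x=1$. Applying the powers of $x\,\frac{d}{dx}$ we find that the weighted power sums $\sum_i\lambda_ie_i^k$ are zero for $0\le k\le d-2$. The Vandermonde argument for consecutive power sums, as in \cite[proof of Proposition~2.9]{CKW}, gives $\lambda_i=0$ for all $i$. This proves the claim.

We apply Lemma~\ref{blocks} to $X=t^af(t^m)$. Fix $c$ and put $b_j=(j-3)a+c$. Then $(j,l)\in E_c$ if and only if $0<b_j+(l-d+1)m<m$. Since $-m<b_j<2m$, this means that
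$$l=\begin{cases}
d&\text{if }b_j<0,\\
d-1&\text{if }0<b_j<m,\\
d-2&\text{if }b_j>m,
\end{cases}$$
and that $j$ does not occur if $b_j$ is $0$ or $m$. For $c=a$ we get the pairs $(1,d)$ and $(j,d-1)$ with $3\le j\le d$. So $\Phi(X)=0$ by \eqref{evenzero}.

The $b_j$ increase with $j$, and $b_d-b_1\le m$. Thus the values $l=d$ and $l=d-2$ do not occur for the same $c$. Take $L=d$ if $b_1<0$, and $L=d-1$ otherwise. As $b_1<m$, in either case \eqref{family} is part of a family \eqref{evenfamily}. For $c=1$ we have $b_1=1-2a<0$, so that Lemma~\ref{blocks}(3) applies. The map $(\Phi,x_1)$ is therefore a submersion at $X$. It follows that $\Phi$ has zeros with $x_1\ne0$ arbitrarily close to $X$, and $D\Phi$ is surjective there.
\end{proof}

For the remaining degrees we have no formula for $f$. Its place is taken by the next lemma, which is proved in the appendix.

\begin{lemma}\label{series}
Let $3\le r\le d-1$. There is a polynomial $h=y+h_2y^2+\dots+h_dy^d$ with the following properties:
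\begin{itemize}
\item[(a)] $[y^{d-1}]h^i=0$ for $1\le i\le d-r$, and $[y^d]h^i=0$ for $1\le i\le r-2$.
\item[(b)] For $1\le J\le d-3$ the $d-2$ polynomials
$$h^i\quad(0\le i<J),\qquad yh^i\quad(0\le i<d-2-J)$$
are linearly independent modulo $y^d$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{general}
Let $3\le r\le d-1$ and $m\ge d$. Then the pair
$$(n,N)=((d-1)m+r,\ dm+r-1)$$
is admissible.
\end{proposition}

\begin{proof}
We first construct a polynomial $f$ with $f(0)=1$ and $f'(0)\ne0$ such that
\begin{equation}\label{genzero}
[y^{d-1}]f^j=0\quad(r+1\le j\le d),\qquad[y^d]f^j=0\quad(1\le j\le r-2),
\end{equation}
and such that for $1\le J\le d-3$ the polynomials
\begin{equation}\label{genfamily}
f^{j-1}\quad(1\le j\le J),\qquad yf^{j-1}\quad(J+3\le j\le d)
\end{equation}
are linearly independent modulo $y^d$.

Set $G_{i,\eps}(u)=i\int_0^u(1+\eps v)^rv^{i-1}\,dv$, so that $G_{i,0}(u)=u^i$. Consider the equations
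\begin{equation}\label{perturbed}
\begin{aligned}
[y^{d-1}]G_{i,\eps}(H)&=0&&(1\le i\le d-r),\\
[y^d]H^i&=0&&(1\le i\le r-2)
\end{aligned}
\end{equation}
for a polynomial $H$ of degree at most $d$ with $H(0)=0$. For $\eps=0$ they are solved by the polynomial $h$ of Lemma~\ref{series}. At this solution their derivatives in the direction $y\eta$, where $\deg\eta<d$, are
$$i\,[y^{d-1}]\,yh^{i-1}\eta\quad(1\le i\le d-r),\qquad i\,[y^{d-1}]\,h^{i-1}\eta\quad(1\le i\le r-2).$$
These forms in $\eta$ are linearly independent, by Lemma~\ref{series}(b) with $J=r-2$. Hence \eqref{perturbed} has real solutions $H_\eps$ which tend to $h$ as $\eps\to0$. We put $f=1+\eps H_\eps$ with a small $\eps\ne0$.

The polynomials $G_{i,\eps}(u)$, $1\le i\le d-r$, span the same space as the polynomials $(1+\eps u)^j-1$, $r+1\le j\le d$, as one sees by differentiating. Likewise $u,\dots,u^{r-2}$ span the same space as the $(1+\eps u)^j-1$ with $1\le j\le r-2$. Thus \eqref{perturbed} implies \eqref{genzero}. The family \eqref{genfamily} has the same size and the same span as the family
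$$H_\eps^i\quad(0\le i<J),\qquad yf^{J+2}H_\eps^i\quad(0\le i<d-2-J).$$
As $\eps\to0$ the latter tends to the family in Lemma~\ref{series}(b). It is therefore independent modulo $y^d$ for small $\eps$, and $f$ has the required properties.

Now we apply Lemma~\ref{blocks} to $X=tf(t^m)$, for which $x_1=1$. Fix $c$ and put $b_j=j-1+c-r$. Then $(j,l)\in E_c$ if and only if $1\le b_j+(l-d+1)m\le m-2$. Since $1-m\le b_j\le2m-2$, this means that
$$l=\begin{cases}
d&\text{if }b_j\le-2,\\
d-1&\text{if }1\le b_j\le m-2,\\
d-2&\text{if }b_j\ge m+1,
\end{cases}$$
and that $j$ does not occur if $b_j\in\{-1,0,m-1,m\}$. For $c=1$ we have $b_j=j-r$, so $\Phi(X)=0$ by \eqref{genzero}.

The $b_j$ are $d\le m$ consecutive integers, so that $l=d$ and $l=d-2$ do not occur for the same $c$. Moreover $b_1\le m-3$, so that $l=d-2$ occurs only together with $l=d-1$. Let $L$ be the largest value of $l$ on $E_c$. Then $L\ge d-1$. If $L$ is the only value, \eqref{family} is part of the family $1,f,\dots,f^{d-1}$, which is independent modulo $y^d$ because $f'(0)\ne0$. Otherwise the values are $L$ and $L-1$, and two consecutive indices $j$ are missing between them. Then \eqref{family} is part of a family \eqref{genfamily}. By Lemma~\ref{blocks}(2), $D\Phi(X)$ is surjective.
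\end{proof}

Putting the constructions together, we obtain our answer to Question~\ref{question}. Every $n\ge1$ can be written uniquely as
$$n=(d-1)m+r,\qquad m\ge0,\quad1\le r\le d-1,$$
and then \eqref{Nstar} reads $N^*=n+1+m=dm+r+1$. For $n<d$ we have $N^*=n+1$, the order of ordinary interpolation.

\begin{theorem}\label{main}
Let $n\ge d\ge2$. Then an order $N\ge N^*-2$ is attained in degree $n$. Moreover:
\begin{itemize}
\item[(1)] The order $N^*$ is attained if $m\le r$.
\item[(2)] The order $N^*-1$ is attained if $m\le r+d$, if $r=d-1$, or if $r$ is even and $m\ge(d-1)r/2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{transfer} it is enough to exhibit admissible pairs. We have
$$n+1+\left\lfloor\frac nd\right\rfloor=N^*-\left\lceil\frac{m-r}d\right\rceil.$$
Thus Lemma~\ref{monomial}(1) gives assertion (1) and the first case of (2). From now on let $m>r+d$.

If $r=d-1$, Lemma~\ref{monomial}(3) with $e=m+1$ gives the order $dm+d-1=N^*-1$. If $r$ is even and $m\ge(d-1)r/2$, Proposition~\ref{even} with $a=r/2$ gives the order $dm+r=N^*-1$. This completes (2), and it covers $r=2$.

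If $r=1$, Lemma~\ref{monomial}(2) with $e=m$ gives the order $dm=N^*-2$. If $3\le r\le d-1$, Proposition~\ref{general} gives the order $dm+r-1=N^*-2$.
\end{proof}

\begin{remark}
(a) Assertion (1) covers the $\binom d2$ degrees with $1\le m\le r\le d-1$. The smallest is $n=d$, the case of \cite{KZ}, and the largest is $n=d(d-1)$.

\smallskip
(b) Suppose that the order $N$ is attained in degree $n$. A compact arc of a non-degenerate curve is covered by finitely many intervals $I_0$. Subdivide it into pieces of length at most $\delta$, with $\delta$ small. On each piece place $\lfloor N/2\rfloor$ of the nodes at one end and the others at the other end. The resulting spline of degree $n$ has error $O(\delta^N)$, and it is of class $C^{\lfloor N/2\rfloor-1}$ in the parameter of $\gamma$.
\end{remark}

We close by showing that no order beyond $N^*$ is possible for a general curve, even if the approximants are parametrized in an arbitrary way. This is the count of parameters from the introduction, made precise. We write the curve locally as a graph $(x,F(x))$, with $F$ smooth and $\RR^{d-1}$-valued.

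\begin{proposition}\label{upper}
Let $N=N^*$, and let $\mathcal P$ be the space of $\RR^{d-1}$-valued polynomials of degree at most $N$. There is a proper algebraic subset $Z\subset\mathcal P$ with the following property. If the Taylor polynomial $T\in\mathcal P$ of $F$ at $0$ is not in $Z$, then there is a $c>0$ such that
$$\max_{0\le x\le\delta}\operatorname{dist}\big((x,F(x)),P(\RR)\big)\ge c\,\delta^{N}$$
for all small $\delta>0$ and all polynomial curves $P$ of degree at most $n$.
\end{proposition}

\begin{proof}
Let $S$ be the set of pairs $(u,G)$ with $u>0$ and $G\in\mathcal P$ for which the points $(iu,G(iu))$, $1\le i\le N+1$, lie on one polynomial curve $P$ of degree at most $n$. This set is semialgebraic. After an affine change of parameter, the first coordinate of $P$ satisfies $P_1(0)=u$ and $P_1(1)=2u$. Then $P_1$ is not constant, so $u$ and $P$ leave only finitely many possibilities for $G$. Hence $\dim S\le d(n+1)-1$. For a non-empty semialgebraic set one has $\dim(\overline S\setminus S)<\dim S$, see \cite[2.8.13]{BCR}. So the set of all $G$ with $(0,G)\in\overline S$ has dimension at most $d(n+1)-2$. Let $Z$ be its Zariski closure. It is a proper subset because
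$$\dim\mathcal P-\big(d(n+1)-2\big)=(d-1)(N+1)-d(n+1)+2=d-r>0.$$

Suppose that the asserted inequality fails. Along a sequence $\delta\to0$ there are then curves $P=(P_1,\tilde P)$ for which the maximum is $o(\delta^N)$. Thus we can choose numbers $\eta\to0$ such that the set
$$E=\{P_1(t):\ |\tilde P(t)-T(P_1(t))|\le\eta\,\delta^N\}$$
comes within $o(\delta^N)$ of every point of $[0,\delta]$. The condition on $t$ is a polynomial inequality of degree at most $2nN$, so $E$ is a union of a bounded number of intervals. Consequently $[0,\delta]\setminus E$ has measure $o(\delta)$. For small $\delta$ there is therefore a $u$ between $\delta/(2N+2)$ and $\delta/(N+1)$ with $u,2u,\dots,(N+1)u\in E$. Let $G\in\mathcal P$ interpolate the corresponding points of $P$. Then $(u,G)\in S$, and $G-T$ is $o(u^N)$ at the nodes $iu$. It follows that $G\to T$. Hence $(0,T)\in\overline S$, and $T\in Z$.
\end{proof}

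\appendix
\section*{Appendix: Existence of the polynomial $h$}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma~\ref{series}. The polynomial $h$ will be the Taylor polynomial of degree $d$ of the solution of $h=yU(h)$, for a power series $U(s)$ with $U(0)=1$. Properties (a) and (b) are not affected by the truncation. Put
$$\alpha=r-2\ge1,\qquad\beta=d+1-r\ge2,$$
so that $\alpha+\beta=d-1$. By Lagrange inversion, $[y^l]h^i=\frac il[s^{l-i}]U^l$. Hence (a) is equivalent to
\begin{equation}\label{gaps}
\begin{aligned}
[s^k]U^{d-1}&=0&&(\alpha+1\le k\le d-2),\\
[s^k]U^{d}&=0&&(\beta+1\le k\le d-1).
\end{aligned}
\end{equation}
We shall obtain $U$ from a root of a polynomial with positive zeros. The coefficients of such a root are moments of a measure of constant sign, and this will give both \eqref{gaps} and (b).

Let $\mu\ge1$ be an integer and $\theta$ a real number with $0<\mu|\theta|<1$. For $1=z_1\ge z_2\ge\dots\ge z_\mu\ge0$ set
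$$R(s)=\prod_{i=1}^\mu(1-z_is),\qquad V(s)=R(s)^\theta=\sum_{k\ge0}v_ks^k.$$
The function $V$ is holomorphic in $\CC\setminus[1,\infty)$. It is $O(|s|^{\mu|\theta|})$ at infinity, and its exponents at the points $1/z_i$ are larger than $-1$. For $k\ge1$ we may therefore move the contour in Cauchy's formula for $v_k$ onto the two sides of the cut. Let $\nu(z)$ be the number of indices $i$ with $z_i>z$. At $s=1/z$ the upper and lower boundary values of $V$ have arguments $-\pi\theta\nu(z)$ and $\pi\theta\nu(z)$. This yields
\begin{equation}\label{moments}
v_k=-\operatorname{sgn}(\theta)\int_0^1z^{k-1}w(z)\,dz\qquad(k\ge1),
\end{equation}
where
$$w(z)=\frac1\pi\,|R(1/z)|^\theta\,\sin\big(\pi|\theta|\nu(z)\big).$$
On $(0,1)$ we have $1\le\nu(z)\le\mu$. So $w$ is integrable and positive outside a finite set. We draw two consequences.

\medskip
{\it Claim 1}: {\it Let $p,q\ge0$, and let $A,B$ be polynomials with $\deg A\le p$ and $\deg B\le q$. If $A+BV\equiv0$ modulo $s^{p+q+2}$, then $A=B=0$. The same holds with $1/V$ in place of $V$.}

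This is the classical normality argument for the Pad\'e table of a Stieltjes function, see \cite[Chapter~5]{BG}. Replacing $\theta$ by $-\theta$ turns $V$ into $1/V$. Dividing the congruence by $V$ if necessary, we may thus assume $p\ge q$. The coefficients of $s^{p+1},\dots,s^{p+q+1}$ in $BV$ vanish, and they involve only numbers $v_k$ with $k\ge1$. Put $B^*(z)=z^qB(1/z)$. By \eqref{moments},
$$\int_0^1z^iB^*(z)\,z^{p-q}w(z)\,dz=0\qquad(0\le i\le q).$$
Since $\deg B^*\le q$, we get $\int_0^1B^*(z)^2z^{p-q}w(z)\,dz=0$. So $B=0$, and then $A=0$.

\medskip
{\it Claim 2}: {\it For every integer $K\ge\mu+1$ one can choose $z_2,\dots,z_\mu$ so that $[s^k]RV=0$ for $K\le k\le K+\mu-2$.}

There is nothing to prove for $\mu=1$, so let $\mu\ge2$. For $k\ge\mu+1$, formula \eqref{moments} gives
$$[s^k]RV=\operatorname{sgn}(\theta)\int_0^1z^{k-1-\mu}(1-z)\prod_{i=2}^\mu(z-z_i)\,w(z)\,dz.$$
The claim therefore asks that $\prod_{i\ge2}(z-z_i)$ be the monic orthogonal polynomial of degree $\mu-1$ for the weight
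\begin{equation}\label{weight}
z^{K-1-\mu}(1-z)\,w(z)\quad\text{on }(0,1),
\end{equation}
which itself depends on the $z_i$. This weight is positive almost everywhere for each point of the closed simplex
$$\Delta=\{1\ge z_2\ge\dots\ge z_\mu\ge0\}.$$
Hence the orthogonal polynomial exists, and its zeros are real and lie in $(0,1)$, see \cite[Theorem~3.3.1]{Sz}. Listing them in decreasing order defines a map $\Delta\to\Delta$. By \eqref{moments}, the moments of \eqref{weight} are of the form $-\operatorname{sgn}(\theta)(v_k-v_{k+1})$, so they are polynomials in the $z_i$. The coefficients of the orthogonal polynomial are obtained from them by solving a linear system with positive definite matrix. The map is therefore continuous. By Brouwer's theorem it has a fixed point, and this proves the claim.

\medskip
We now choose $U$. The restriction $K\ge\mu+1$ in Claim~2 makes it necessary to distinguish two cases. In both of them $K+\mu-2=d-2$ and $0<\mu|\theta|<1$.

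\medskip
{\it Case 1}: $\alpha\le\beta$. Apply Claim~2 with $\mu=\alpha$, $\theta=1/(d-1)$ and $K=\beta+1$. Put $U=V+us^{d-1}$, with $u\in\RR$ to be determined. Then
$$U^{d-1}\equiv R\pmod{s^{d-1}},\qquad U^d\equiv RV+d\,u\,s^{d-1}\pmod{s^d}.$$
The first line of \eqref{gaps} holds because $\deg R\le\alpha$. The second line holds for $k\le d-2$ by Claim~2, and we choose $u$ so that it holds for $k=d-1$.

\medskip
{\it Case 2}: $\alpha>\beta$. Apply Claim~2 with $\mu=\beta$, $\theta=-1/d$ and $K=\alpha+1$. Put $U=1/V$. Then $U^{d-1}=RV$ and $U^d=R$. The first line of \eqref{gaps} holds by Claim~2, and the second because $\deg R\le\beta$.

\medskip
This gives (a). For (b), suppose that $Q(h)+yP(h)\equiv0$ modulo $y^d$, where $\deg Q\le J-1$ and $\deg P\le d-3-J$. We take $s=h$ as the variable, so that $y=s/U(s)$, and obtain
$$sP(s)+Q(s)U(s)\equiv0\pmod{s^d}.$$
In both cases $U$ is congruent to $V$ or to $1/V$ modulo $s^{d-1}$. We apply Claim~1 with $p=d-2-J$ and $q=J-1$, for which $p+q+2=d-1$. It shows that $P=Q=0$, and Lemma~\ref{series} is proved.

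\end{document}
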